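# The no-arbitrage condition is sufficient for equilibrium in the mean field game of mutual holding with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassou, Djete and Touzi showed that an arbitrage-free equilibrium of the mutual holding game forces the drift restriction $b=\lambda\sigma^0$. They constructed continuous-time equilibria only for Black–Scholes coefficients, and only under a further equality between the parameters. We prove the converse of their theorem. For nonlinear, nondegenerate Lipschitz coefficients, any horizon and a large class of utilities, the drift restriction alone gives a continuum of equilibria. In the Black–Scholes and Bachelier models we determine the exact set of equilibrium values.

## 1. The game and the results

### 1.1 The game

We follow [1, Section 3]. Let $X_0\sim\mu_0$ and the Brownian motions $W,W^0$ be independent, and let $\mathbb F^0$ be the completed filtration of $W^0$. All coefficients and strategies are $\mathbb F^0$-progressive random fields. The data are a utility $U$ and revenue coefficients $(b,\sigma,\sigma^0)_t(x,\nu)$. We omit the measure argument when it equals $\mu_t$.

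An *environment* $(\mu,\pi)$ consists of holdings $\pi_t(x,\hat x)$ and the conditional law $\mu=\mathcal L(X\mid\mathcal F^0_T)$ of a process
$$dX_t=B_t(X_t)dt+\Sigma_t(X_t)dW_t+\Sigma^0_t(X_t)dW^0_t$$
with coefficients in $L^2(dt\otimes P)$. Put
$$D_t(x)=1+\int\pi_t(\hat x,x)\mu_t(d\hat x),\qquad m=1/D .$$
A firm that chooses holdings $\beta$ has equity
$$dX^\beta_t=m_t\Big[\big(b_t+\textstyle\int\beta_tB_t\,d\mu_t\big)dt+\big(\sigma^0_t+\int\beta_t\Sigma^0_t\,d\mu_t\big)dW^0_t+\sigma_t\,dW_t\Big],\qquad X_0^\beta=X_0. \tag{1}$$
The integrals are in $\hat x$, and all coefficients are evaluated at $x=X^\beta_t$.

The strategy $\beta$ is *admissible* if (1) has a weak solution with coefficients in $L^2(dt\otimes P)$ and
$$\int_0^T\!\!\int\beta_t(X_t^\beta,\hat x)^2\big(B_t^2+\Sigma_t^2+(\Sigma^0_t)^2\big)(\hat x)\,\mu_t(d\hat x)\,dt<\infty\quad\text{a.s.} \tag{2}$$
The environment is *admissible* if $D\neq0$ and every bounded $\beta$ for which $x\mapsto m_t\int\beta_t\,(B_t,\Sigma^0_t)\,d\mu_t$ is continuous is admissible. It is an *equilibrium* if, in addition, $\pi$ is admissible, $X$ solves (1) with $\beta=\pi$, and $E\,U(X^\beta_T)\le E\,U(X_T)<\infty$ for all admissible $\beta$.

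We allow $D=+\infty$, meaning $m=0$. In our construction this happens at two states only, which $X$ never visits before $T$. Remark 9 discusses this convention.

To exclude degenerate solutions, we call an equilibrium **proper** if:

- its value $E\,U(X_T)$ is finite, and $m_t(X_t)\ne0$ a.e.;
- it is arbitrage-free, that is, $B_t=\lambda_t\Sigma^0_t$ $\mu_t$-a.e. for some progressive $\lambda$;
- the accounts balance, that is, $\int(B_t,\Sigma_t^0)\,d\mu_t=\int(b_t,\sigma^0_t)\,d\mu_t$.

By Fubini's theorem, the last condition is automatic when $\pi_t(x,\hat x)(B_t,\Sigma^0_t)(\hat x)$ is $\mu_t\otimes\mu_t$-integrable.

### 1.2 Previous results

Without common noise, bang-bang equilibria were constructed by Djete and Touzi [2]. They were extended to defaultable firms in [3] and to graphon interactions in [4]. With common noise, the best results I know are those of Bassou, Djete and Touzi [1].

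1. Absence of increasing profit is equivalent to $B=\lambda\Sigma^0$. At an equilibrium it implies $b_t=\lambda_t\sigma_t^0$ $\mu_t$-a.e. [1, Theorem 4.2].
2. The individual problem then reduces to portfolio optimization with random endowment [1, Proposition 5.1]. The fixed point problem remains to be solved.
3. For Black–Scholes coefficients, $\sigma^0_t(x)=\gamma_tx$, they characterize a conditionally lognormal family of equilibria, in which $m$ does not depend on $x$. For $U=\log$ these exist if and only if $\lambda=\gamma$. For power utility the condition is an equality involving a quadratic BSDE [1, Propositions 6.1 and 6.2].

### 1.3 New results

We treat two cases together:
$$I=\mathbb R,\quad w(x)=1,\quad n(x)=e^{|x|};\qquad\text{or}\qquad I=(0,\infty),\quad w(x)=x,\quad n(x)=x+1/x .$$
Throughout, the following hold for some constant $K$.

**(A1)** $U\in C^1(I)$ is increasing and strictly concave, and $U=-\infty$ off $I$. If $I=(0,\infty)$, then $U(0+)=-\infty$. For $x\in I$ and $z>0$,
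$$|U(x)|\le Kn(x)^K,\qquad U^*(z):=\sup_u\,(U(u)-zu)\le K(z+1/z)^K.$$

**(A2)** $\sigma$ and $\sigma^0$ are $K$-Lipschitz in $(x,\nu)$, with the Wasserstein distance $\mathcal W_1$ on $\nu$. Both lie between $w(x)/K$ and $Kw(x)$ for $x\in I$.

**(A3)** $\mu_0$ has compact support in $I$.

Condition (A1) covers logarithmic and exponential utility, and $x^p/p$ with $p<0$. It also covers utilities on $\mathbb R$ that are unbounded above, such as $1-e^{-x}$ for $x\le0$ continued by $\log(1+x)$.

**Theorem 1.** *Suppose $b_t=\lambda_t\sigma_t^0$ for a bounded progressive process $\lambda$. Then there is $c_0\geq0$ such that, for every $c>c_0$, there is a proper equilibrium with*
$$E\,U(X_T)=E\,U(S_T)-c,\qquad S_t:=\textstyle\int x\,\mu_t(dx).$$
*In this equilibrium $D>0$, and $X$ is the pathwise unique strong solution of (1) with $\beta=\pi$. If $X_0$ is deterministic, one can take $c_0=0$.*

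**Corollary 2 (existence criterion).** *Let $I=\mathbb R$ and let $X_0$ be deterministic. Let $b,\sigma^0$ be deterministic bounded $C^1$ functions of $x$ alone. A proper equilibrium exists if and only if $b/\sigma^0$ is constant.*

**Corollary 3 (all equilibrium values).** *Let $X_0$ be deterministic and $b=\lambda\sigma^0$ with $\lambda$ bounded. Suppose $\sigma_t^0(x)=\gamma_tx$ and $I=(0,\infty)$, or $\sigma^0_t(x)=\gamma_t$ and $I=\mathbb R$. Let $dS_t=\sigma^0_t(S_t)(\lambda_tdt+dW^0_t)$ with $S_0=X_0$. Then the set of values of proper equilibria is exactly $(-\infty,E\,U(S_T))$.*

In particular, $\lambda=\gamma$ is not needed for existence under logarithmic utility. It does remain necessary in a class of regular equilibria in which $m$ may depend on the state. So some irregularity in Theorem 1 is unavoidable.

**Proposition 4.** *Let $U=\log$, let $X_0$ be deterministic, and let $(b,\sigma^0,\sigma)(x)=(\lambda\gamma,\gamma,\gamma')\,x$ with constant parameters. Suppose a proper equilibrium has $1/K\le m\le K$ and $y\mapsto m_t(e^y)$ is $K$-Lipschitz. Then $\lambda=\gamma$.*

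**Scope.** Our hypotheses are stronger than the standing assumptions of [1]. We do not treat $x^p/p$ with $0<p<1$, unbounded $X_0$, or a $\lambda$ that depends on the measure. As in [1], short positions are allowed.

**Idea of the proof.** A firm does not choose its own dilution factor $m$. We arrange that $m$ prevents every strategy from ending in a random interval $(\ell_T,r_T)$. The chord of $U$ over this interval has slope equal to the state price density. Outside the interval $U$ lies below the chord line, so every strategy that ends at an endpoint is optimal.

The idea that idiosyncratic risk can support a given pricing kernel goes back to Constantinides and Duffie [5], where that risk is exogenous. We also use Eldan's stochastic localization process [6] and the continuation method for forward–backward equations of Delarue [7] and Zhang [8].

## 2. Two-point lotteries

Fix $c>0$. For $x\in I$ and $z>0$, put $n(x,z)=n(x)+z+1/z$ and
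$$H(u)=U(u)-\big[U(x)-c+z(u-x)\big].$$
Using $U(u)\le U^*(\zeta)+\zeta u$ with $\zeta=z/2$ and $\zeta=2z$, we get
$$H(u)\le Cn(x,z)^C-z|u|/2. \tag{3}$$
Thus $H$ is concave, $H(x)=c$, and $H\to-\infty$ at both ends of $I$. It has exactly two zeros $\ell<x<r$, and $H\le0$ off $(\ell,r)$. Put
$$\Delta=r-\ell,\qquad p=\frac{x-\ell}{\Delta},\qquad g(x,z)=\ell+\Delta\mathbf 1_{(1-p,1]}\in L^1[0,1].$$
Then $\int_0^1g(x,z)=x$.

**Lemma 5.** *With $C$ depending on $c$:*

*(a) $|\ell|+|r|\le Cn(x,z)^C$.*

*(b) $\|g(x,z)-g(x',z')\|_1\le5|x-x'|+C\big(n(x,z)+n(x,z')\big)^C|z-z'|$.*

*(c) As $c\to\infty$, $\ell\to\inf I$ and $r\to\infty$, locally uniformly in $(x,z)$.*

*Proof.* Part (a) follows from (3). Part (c) holds because, for large $c$, $H>0$ on any given compact set of $(u,x,z)$.

For (b), concavity gives
$$H'(\ell)(x-\ell)\ge c\ge H'(x)(x-\ell),\qquad -H'(r)(r-x)\ge c\ge-H'(x)(r-x). \tag{4}$$
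So $\ell$ and $r$ are $C^1$ by the implicit function theorem. For $\partial\in\{\partial_x,\partial_z\}$, put $A=(1-p)|\partial\ell|+p|\partial r|$. Differentiating $x=(1-p)\ell+pr$ gives $\Delta|\partial p|\le|\partial x|+A$. Hence $g$ moves in $L^1$ with speed at most $A+\Delta|\partial p|\le|\partial x|+2A$.

We have $\partial_x\ell=H'(x)/H'(\ell)$ and $\partial_xr=H'(x)/H'(r)$. If $H'(x)\ge0$, then (4) gives $|\partial_x\ell|\le1$ and $|\partial_xr|\le(1-p)/p$, so $A\le2$. The case $H'(x)\le0$ is symmetric.

Finally, $\partial_z\ell=(\ell-x)/H'(\ell)$ and $\partial_zr=(r-x)/H'(r)$. By (4), both are bounded by $\Delta^2/c$. Now use (a). ∎

If $I=(0,\infty)$, set $g(x,z)=0$ for $x\le0$. Since $\|g(x,z)\|_1=x$ for $x>0$, the map $g(\cdot,z)$ is then 5-Lipschitz on $\mathbb R$.

## 3. A forward–backward equation

Let
$$Z=\mathcal E\big(-\textstyle\int\lambda\,dW^0\big),\qquad Q=Z_T\cdot P,\qquad \widetilde W=W^0+\int\lambda\,dt,\qquad E_t=E^Q[\,\cdot\mid\mathcal F^0_t].$$
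Under $Q$, the pair $(X_0,W)$ keeps its law and remains independent of $\mathcal F_T^0$. Every $(Q,\mathbb F^0)$-martingale is an integral against $\widetilde W$. Both $Z_T$ and $1/Z_T$ have all moments. In this section, $L^2$ refers to $Q$.

**Lemma 6.** *Let $s_t:L^1[0,1]\to\mathbb R$ be progressive and $2K$-Lipschitz, with $|s_t(0)|\le K$. Let $\Gamma:L^2(\mathcal F^0_T)\to L^2(\mathcal F^0_T;L^1[0,1])$ satisfy*
$$\|\Gamma\xi-\Gamma\xi'\|_1\le5|\xi-\xi'|\quad\text{a.s.} \tag{5}$$
*For each $x$, the equation*
$$S_t=x+\int_0^ts_u(E_u\Gamma S_T)\,d\widetilde W_u$$
*has a square-integrable solution with the following properties.*

*(i) If $s(0)=0$ and $\Gamma0=0$, then $S=x\,\mathcal E(\int\kappa\,d\widetilde W)$ with $|\kappa|\le20K$.*

*(ii) If $s^j$ satisfy the same hypotheses and $s^j\to s$ pointwise, then $S^j_T\to S_T$ in $L^2$.*

*Proof.* Take a time grid whose mesh $\delta$ satisfies $10K\sqrt\delta\le1/2$. Let $t_0<t_1$ be consecutive grid points. Suppose a map $\Gamma_1$ satisfying (5) is given at time $t_1$. For $\xi\in L^2(\mathcal F^0_{t_0})$, the map
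$$\zeta\mapsto\xi+\int_{t_0}^{t_1}s_u(E_u\Gamma_1\zeta)\,d\widetilde W_u$$
is a $\frac12$-contraction of $L^2(\mathcal F^0_{t_1})$. Its fixed point gives a local solution $S^\xi$.

Let $d=S^\xi-S^{\xi'}$. The conditional Itô isometry gives $E_td_{t_1}^2\le d_t^2+\frac14E_td_{t_1}^2$, so $E_t|d_{t_1}|\le2|d_t|$. The integrand of $d$ is therefore bounded by $20K|d_t|$. Hence
$$d=d_{t_0}\,\mathcal E\big(\textstyle\int_{t_0}^\cdot\kappa\,d\widetilde W\big)\ \text{ with } |\kappa|\le20K,\qquad\text{and so}\qquad E_{t_0}|d_{t_1}|=|d_{t_0}| .$$
It follows that $\Gamma_0\xi:=E_{t_0}\Gamma_1S^\xi_{t_1}$ satisfies (5) with the same constant. Iterate backward from $\Gamma$, and then concatenate the local solutions forward from $x$. By the tower property, this solves the equation.

For (i), compare with the zero solution. For (ii), recall that fixed points of pointwise convergent $\frac12$-contractions converge. By dominated convergence and backward induction, the maps built at each grid point converge pointwise in $L^2$. Forward induction then gives $S_T^j\to S_T$. ∎

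## 4. Construction of the population

### 4.1 An auxiliary diffusion

For $t<T$, put
$$\tau_t=\log\log\frac{eT}{T-t},\qquad h_t=\sqrt{\tau_t'} .$$
Then $\tau_0=0$, $\tau_t\uparrow\infty$, and $e^{q\tau_t}/h_t^2$ is bounded for every $q$.

Let $\rho_t(\cdot,y)$ be the probability density on $[0,1]$ proportional to $\exp(\theta y-\theta^2\tau_t/2)$. Write $\langle\cdot\rangle_{t,y}$ and $\mathrm{Cov}_{t,y}$ for mean and covariance under it. With $\Lambda_t(y)=e^{|y|+\tau_t}$, we have $1/\Lambda\le\rho\le\Lambda$.

Let $[x_-,x_+]$ be the convex hull of the support of $\mu_0$, and let $\bar x=EX_0$. Put $N=1$ if $I=\mathbb R$, and $N=x_+/x_-$ otherwise. Given a nondecreasing $\varphi:[x_-,x_+]\to[0,N]$, solve
$$dY_t=h_t^2\langle\theta\rangle_{t,Y_t}dt+h_t\,dW_t,\qquad Y_0=\varphi(X_0).$$
The drift is Lipschitz in $y$, so there is a unique strong solution on $[0,T)$. Itô's formula gives
$$d\rho_t(\theta,Y_t)=h_t\,\rho_t(\theta,Y_t)\big(\theta-\langle\theta\rangle_{t,Y_t}\big)\,dW_t. \tag{6}$$
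Hence $\bar\rho(\theta)=E\rho_t(\theta,Y_t)$ does not depend on $t$, and $e^{-N}\le\bar\rho\le e^N$. Let $F(\theta)=\int_0^\theta\bar\rho$. For deterministic $g\in L^1[0,1]$,
$$E|\langle g\circ F\rangle_{t,Y_t}|\le\|g\|_1,\qquad\|g\circ F\|_1\le e^N\|g\|_1. \tag{7}$$

### 4.2 The aggregate equity and the band

Let $\nu_t[g]$ be the law of $\langle g\circ F\rangle_{t,Y_t}$, and put
$$s_t(g)=\int\sigma^0_t(x,\nu_t[g])\,\nu_t[g](dx).$$
By (7) and (A2), $s_t$ is $2K$-Lipschitz. Let $S$ be given by Lemma 6 with $x=\bar x$ and $\Gamma\xi=g(\xi,Z_T)$.

If $I=\mathbb R$, then $|s|\le K$. Otherwise Lemma 6(i) applies. In both cases $S$ stays in $I$, and for each $q<\infty$,
$$\|n(S_t,Z_t)\|_{L^q(Q)}\le C_q,\qquad\big\||S_T-S_t|+|Z_T-Z_t|\big\|_{L^q(Q)}\le C_q\sqrt{T-t}. \tag{8}$$
The constant $C_q$ does not depend on $t$, $c$ or $\varphi$.

Let $\ell_T,r_T,\Delta_T,p_T,g_T$ be the objects of Section 2 evaluated at $(S_T,Z_T)$. By Lemma 5(a), $\ell_T$ and $r_T$ have all moments. Put
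$$(\ell_t,r_t,g_t)=E_t(\ell_T,r_T,g_T),\qquad f_t=g_t\circ F,\qquad G_t(y)=\langle f_t\rangle_{t,y}.$$
We call $(\ell_t,r_t)$ the *band*. Note that
$$f_T=\ell_T+\Delta_T\mathbf 1_{(\eta,1]},\qquad\eta=F^{-1}(1-p_T)\in(0,1).$$
Martingale representation in $L^2[0,1]$ gives $df_t=a_t\,d\widetilde W_t$ with $E^Q\int_0^T\|a_t\|_2^2dt<\infty$. Since $\int g_T=S_T$,
$$S_t=\int f_t\bar\rho\,d\theta,\qquad s_t(g_t)=\int a_t\bar\rho\,d\theta. \tag{9}$$

Each $f_t$ is nondecreasing. Moreover, a.s., $f_t(0+)=\ell_t$ and $f_t(1-)=r_t$ for all $t$. To see the first identity, apply Doob's inequality to the martingale $\varepsilon^{-1}\int_0^\varepsilon f_t-\ell_t$, whose terminal value tends to $0$ in $L^2$. The second is symmetric.

Writing the covariance as a double integral gives
$$G_t'(y)=\mathrm{Cov}_{t,y}(f_t,\theta)\ge\frac{\chi_t}{\Lambda_t(y)^2},\qquad\chi_t:=\int_0^1f_t(\theta)(\theta-\tfrac12)\,d\theta=\tfrac12E_t[\Delta_T\eta(1-\eta)]. \tag{10}$$
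The continuous martingale $\chi$ has a positive terminal value, so $\inf_t\chi_t>0$ a.s. As $y\to\pm\infty$, the density $\rho_t(\cdot,y)$ concentrates at an endpoint of $[0,1]$. Thus $G_t$ is a smooth increasing bijection from $\mathbb R$ onto the band, and $G_t'(y)\to0$ as $|y|\to\infty$.

### 4.3 Matching the initial law

**Lemma 7.** *For all large $c$, one can choose $\varphi$ so that $G_0(Y_0)=X_0$. If $X_0$ is deterministic, this holds for every $c>0$.*

*Proof.* By (9), $E\,G_0(Y_0)=\bar x$. This settles the deterministic case.

In general, we claim that for large $c$ and every $\varphi$,
$$G_0(N)-G_0(0)\ge x_+-x_-\ \text{ if } I=\mathbb R,\qquad \frac{G_0(N)}{G_0(0)}\ge \frac{x_+}{x_-}\ \text{ if } I=(0,\infty). \tag{11}$$
All limits below are uniform in $\varphi$, by (8) and Lemma 5(c).

Suppose $I=\mathbb R$. Then $\eta(1-\eta)\ge e^{-2}p_T(1-p_T)$. By (10), on $[0,1]$,
$$G_0'\ge\tfrac14e^{-4}E^Q\min(S_T-\ell_T,\,r_T-S_T)\longrightarrow\infty\quad\text{as }c\to\infty .$$

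Suppose $I=(0,\infty)$. Then $\ell_T\to0$ and $\eta\to1$ in probability. For $\theta_0<1$, the variable $\int_0^{\theta_0}f_T$ therefore tends to $0$ in probability. It is bounded by $e^NS_T$, so uniform integrability gives $\int_0^{\theta_0}f_0\to0$. On the other hand, $G_0(0)=\int_0^1 f_0\ge e^{-N}\bar x$. So the measure $f_0\,d\theta/G_0(0)$ converges to $\delta_1$, and
$$G_0(N)/G_0(0)\longrightarrow\rho_0(1,N)=N/(1-e^{-N})>N.$$
This proves (11).

Fix such a $c$. By (11), we can define a nondecreasing $\Psi\varphi:[x_-,x_+]\to[0,N]$ by
$$G_0(\Psi\varphi(x))=G_0(0)+x-x_-,\qquad\text{respectively}\qquad G_0(\Psi\varphi(x))=G_0(0)\,x/x_- .$$
By Helly's theorem, the nondecreasing maps into $[0,N]$ form a compact convex subset of $L^1(\mu_0)$.

The map $\Psi$ is continuous on this set. Indeed, let $\varphi^j\to\varphi$. Then $F^j\to F$ uniformly, and $Y^j_t\to Y_t$ in probability by Gronwall's lemma. For continuous $g$, it follows that $\nu^j_t[g]\to\nu_t[g]$ in $\mathcal W_1$ and $g\circ F^j\to g\circ F$ in $L^1$. By (7), both statements extend to all $g\in L^1$. Lemma 6(ii) now gives $g_0^j\to g_0$. So $G_0^j\to G_0$ uniformly on $[0,N]$, and $\Psi\varphi^j\to\Psi\varphi$ pointwise.

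Schauder's theorem gives a fixed point. For it, $G_0(Y_0)$ equals $X_0$ plus a constant, respectively $X_0$ times a constant. Both variables have mean $\bar x$, so they are equal. ∎

### 4.4 The equity process

Fix $c$ and $\varphi$ as in Lemma 7, and put $X_t=G_t(Y_t)$ for $t<T$. For $x=G_t(y)$ in the band, define
$$\alpha_t(x)=\langle a_t\rangle_{t,y},\qquad v_t(x)=h_tG_t'(y)>0 .$$
Set both to zero off the band. The product rule in $L^2[0,1]$ and (6) give
$$dX_t=\alpha_t(X_t)\,d\widetilde W_t+v_t(X_t)\,dW_t. \tag{12}$$
Since $\ell_t<X_t<r_t$, the variable $\sup_t|X_t|$ has all moments. By the Burkholder–Davis–Gundy (BDG) inequality, so does $\int_0^T(\alpha_t^2+v_t^2)(X_t)dt$. This holds under $Q$, and hence under $P$. In particular, $X$ extends continuously to $T$.

Let $\mu=\mathcal L(X\mid\mathcal F^0_T)$ and $(B,\Sigma,\Sigma^0)=(\lambda\alpha,v,\alpha)$. Since $Y$ is independent of $\mathcal F^0_T$, we have $\mu_t=\nu_t[g_t]$. By (9), $\mu_t$ has mean $S_t$, and
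$$\int\alpha_t\,d\mu_t=\int\sigma^0_t\,d\mu_t\ge w(S_t)/K>0. \tag{13}$$
Thus the population is arbitrage-free and its accounts balance.

## 5. No strategy can end inside the band

**Lemma 8.** *Almost surely, every continuous $x:[0,T]\to\mathbb R$ with $x(T)\in(\ell_T,r_T)$ satisfies $\int_0^Tv_t(x(t))^2dt=\infty$.*

*Proof.* Let $\varepsilon_t=\|f_t-f_T\|_1$ and $t_j=T(1-2^{-j})$. On $[t_j,T]$, the process $\|g_t-g(S_{t_j},Z_{t_j})\|_1$ is a $Q$-submartingale. Doob's inequality, Lemma 5(b), (7) and (8) give
$$E^Q\sup_{t\ge t_j}\varepsilon_t^2\le C2^{-j}.$$
Since $\tau_{t_{j+1}}\le j+1$, summing over $j$ shows that $\tau_t\varepsilon_t\to0$ a.s. Fix such an outcome.

Let $\tau_t\ge1$ and $y\in[0,\tau_t]$. Then $\rho_t(\cdot,y)$ is proportional to $\exp(-\tau_t(\theta-y/\tau_t)^2/2)$. This function is at most $1$. It is at least $e^{-1/8}$ on a subinterval of $[0,1]$ of length $1/(2\sqrt{\tau_t})$. Hence $\rho_t(\cdot,y)\le3\sqrt{\tau_t}$, and
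$$|G_t(y)-\langle f_T\rangle_{t,y}|+|G_t'(y)-\mathrm{Cov}_{t,y}(f_T,\theta)|\le6\sqrt{\tau_t}\,\varepsilon_t=o(\tau_t^{-1/2}). \tag{14}$$

As $t\to T$, the densities $\rho_t(\cdot,0)$ and $\rho_t(\cdot,\tau_t)$ concentrate at $0$ and $1$ respectively. So $G_t(0)\to\ell_T$ and $G_t(\tau_t)\to r_T$. For $t$ near $T$, it follows that $x(t)=G_t(y_t)$ with $y_t\in(0,\tau_t)$.

Let $q_t$ be the mass of $(\eta,1]$ under $\rho_t(\cdot,y_t)$. By (14), $q_t\to(x(T)-\ell_T)/\Delta_T\in(0,1)$. Because the density is at most $3\sqrt{\tau_t}$, the conditional mean of $\theta$ on $(\eta,1]$ is at least $\eta+q_t/(6\sqrt{\tau_t})$. Likewise, its conditional mean on $[0,\eta]$ is at most $\eta-(1-q_t)/(6\sqrt{\tau_t})$. Therefore
$$\mathrm{Cov}_{t,y_t}(f_T,\theta)\ge\frac{\Delta_T\,q_t(1-q_t)}{6\sqrt{\tau_t}} .$$
By (14), there is $\delta>0$ such that $v_t(x(t))^2\ge\delta\,\tau_t'/\tau_t$ near $T$. This is not integrable. ∎

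The process $X$ stays in the band before $T$ and has finite quadratic variation. Lemma 8 therefore gives
$$X_T\in\{\ell_T,r_T\}\quad\text{a.s.} \tag{15}$$

## 6. Proof of Theorem 1

### Step 1: the holdings

Define
$$m_t(x)=\frac{v_t(x)}{\sigma_t(x)}\ \text{ on the band},\qquad m_t(x)=\frac{1\wedge\operatorname{dist}(x,[\ell_t,r_t])}{1+|\sigma_t(x)|+|\sigma^0_t(x)|+\int|\alpha_t|\,d\mu_t}\ \text{ elsewhere}.$$
This function is continuous in $x$, and it is positive except at $\ell_t$ and $r_t$. Let $D=1/m$ and $V=\alpha^2+v^2$. By (10), at $x=G_t(y)$,
$$D_t^2V_t\le\sigma_t^2\Big(1+\frac{\Lambda_t(y)^6\|a_t\|_2^2}{h_t^2\chi_t^2}\Big).$$
We have $|Y_t|\le N+\tau_t+|\int_0^th\,dW|$, and the last integral is a Brownian motion at time $\tau_t$. So $\Lambda_t(Y_t)^6=O(e^{30\tau_t})$, both almost surely and in expectation. Since $e^{30\tau_t}/h_t^2$ is bounded, there is an a.s. finite $C(\omega)$ with
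$$(D_t^2V_t)(X_t)+\int D_t^2V_t\,d\mu_t\le C(\omega)(1+\|a_t\|_2^2). \tag{16}$$

Let $J_t=\int\alpha_t^2/V_t\,d\mu_t$, which is positive by (13). On the band put
$$k_t=\frac{\alpha_t}{V_tJ_t},\qquad e_t=D_t\alpha_t-\sigma^0_t-\int(D_t-1)\alpha_t\,d\mu_t,$$
and set both to zero elsewhere. Then $\int k_t\alpha_t\,d\mu_t=1$, and $\int e_t\,d\mu_t=0$ by (13). For $\hat x\notin\{\ell_t,r_t\}$, define
$$\pi_t(x,\hat x)=D_t(\hat x)-1+e_t(x)k_t(\hat x).$$
It follows that
$$1+\int\pi_t(x,\hat x)\mu_t(dx)=D_t(\hat x),\qquad m_t\Big(\sigma^0_t+\int\pi_t\alpha_t\,d\mu_t\Big)=\alpha_t\ \text{ on the band}. \tag{17}$$

For $\hat x\in\{\ell_t,r_t\}$, put $\pi_t(x,\hat x)=1/\mu_t((-\infty,x])$, or $0$ if the denominator vanishes. For $t>0$, the variable $Y_t$ has a density by Girsanov's theorem, so $\mu_t$ has no atoms. The first identity in (17) thus holds at these two points too, with value $+\infty$.

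By (12) and (17), $X$ solves (1) with $\beta=\pi$. To prove uniqueness, consider the region $\{t\le T-1/j,\ |G_t^{-1}(x)|\le j\}$. By (10), $\alpha_t$ and $v_t$ are Lipschitz in $x$ there, with constant $C_j(\|a_t\|_2+r_t-\ell_t)/\chi_t$. This constant is a.s. square integrable in time. By localization and Gronwall's lemma, any solution agrees with $X$ until $X$ leaves the region. These exit times increase to $T$, which gives pathwise uniqueness.

### Step 2: $\pi$ is admissible

Only (2) remains to be checked. Since $\lambda$ is bounded, it suffices to use the weight $V$. As $\int k_t^2V_t\,d\mu_t=1/J_t$,
$$\int\pi_t(X_t,\cdot)^2V_t\,d\mu_t\le2\int(D_t-1)^2V_t\,d\mu_t+2e_t(X_t)^2/J_t .$$
The first term is integrable in time by (16) and Section 4.4. We bound the contributions of the three terms of $e_t$ separately.

- By Cauchy–Schwarz, $\big(\int(D_t-1)\alpha_t\,d\mu_t\big)^2/J_t\le\int(D_t-1)^2V_t\,d\mu_t$.
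- By Cauchy–Schwarz and (13), $1/J_t\le K^2w(S_t)^{-2}\int V_t\,d\mu_t$. Also $\sigma^0_t(X_t)$ is pathwise bounded.
- We have $(D_t\alpha_t)^2(X_t)/J_t=(D_t^2V_t)(X_t)\,\zeta_t$, where $\zeta_t=(\alpha_t^2/V_t)(X_t)/J_t$. Given $\mathcal F^0_T$, the variable $\zeta_t$ has mean $1$. So $\int_0^T(1+\|a_t\|_2^2)\zeta_t\,dt<\infty$ a.s., and (16) applies.

All three contributions are a.s. integrable in time. This proves (2).

### Step 3: $\pi$ is optimal

Since $(b,B)=\lambda(\sigma^0,\alpha)$, equation (1) reads
$$dX^\beta_t=\Big[m_t\Big(\sigma_t^0+\int\beta_t\alpha_t\,d\mu_t\Big)\Big](X^\beta_t)\,d\widetilde W_t+(m_t\sigma_t)(X^\beta_t)\,dW_t. \tag{18}$$
Let $\beta$ be admissible, and let $X^\beta$ be any corresponding solution. It is a $Q$-local martingale. Both $Z_T$ and $\sup_t|X^\beta_t|$ lie in $L^2(P)$, so it is a true $Q$-martingale. Hence
$$E[Z_TX^\beta_T]=\bar x=E[Z_TS_T].$$

On the band, $m\sigma=v$. So Lemma 8 gives $X_T^\beta\notin(\ell_T,r_T)$ a.s. By Section 2,
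$$U(X^\beta_T)\le U(S_T)-c+Z_T(X_T^\beta-S_T).$$
By (15), equality holds for $X$. Taking expectations,
$$E\,U(X_T^\beta)\le E\,U(S_T)-c=E\,U(X_T).$$
This value is finite by (A1) and (8).

### Step 4: the environment is admissible

Let $\beta$ be bounded and have the continuity property of Section 1.1. Then the two coefficients in (18) are continuous in $x$. Off the band they are bounded by $1+\|\beta\|_\infty$. On the band, $m_t\le Kh_t(r_t-\ell_t)/w(\ell_t)$. Also $\int|\alpha_t|\,d\mu_t\le e^N\|a_t\|_2$. So the supremum $M_t$ over $x$ of the absolute values of the coefficients is a.s. square integrable on compact subsets of $[0,T)$.

We use the following theorem of Jacod and Mémin [9]. *An SDE driven by a finite-dimensional semimartingale, with a bounded predictable random coefficient that is continuous in the state, has a solution on an extension of the probability space that preserves martingales.*

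Take predictable versions, divide the coefficients by $1+M$, and use the driver $\int(1+M)\,d(\widetilde W,W)$. After a deterministic time change, the theorem gives a solution of (18) on $[0,T)$.

Let $\xi=(X^\beta-r)^+$, so that $\xi_0=0$. Itô's formula gives
$$\xi_t^2=2\int_0^t\xi\,d(X^\beta-r)+\int_0^t\mathbf 1_{\{\xi>0\}}\,d[X^\beta-r].$$
The last term is at most $C(1+[r]_T)$, because the coefficients are bounded off the band. Localization and the BDG and Young inequalities give
$$E^Q\sup_t\xi_t^4\le C\,E^Q(1+[r]_T)^2<\infty .$$
The same argument applies to $(\ell-X^\beta)^+$. Thus $\sup_t|X^\beta_t|\in L^4(Q)$, and by BDG, $[X^\beta]_{T-}\in L^2(Q)\subset L^1(P)$. So $X^\beta$ extends to $T$, with coefficients in $L^2(dt\otimes P)$. Condition (2) holds because $\beta$ is bounded.

Hence $(\mu,\pi)$ is an equilibrium. It is proper by Section 4.4, Step 3 and the positivity of $m$ on the band. This proves Theorem 1. ∎

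**Remark 9 (the two endpoints).** One can instead set $\pi_t(\cdot,\hat x)=0$ for $\hat x\in\{\ell_t,r_t\}$. Then $0<D<\infty$ everywhere. The process $X$ is unchanged, and $\pi$ is still admissible and optimal against every admissible deviation. The convention $D=+\infty$ is used only in Step 4.

In Corollary 3 with constant $\lambda$ and $\gamma$, Step 4 also survives this change. Indeed, the continuity property forces $m\int\beta\alpha\,d\mu$ to vanish at the endpoints. So it suffices to show that the solution from Step 4 spends zero time there.

Now $\ell_T$ is a function of $\widetilde W_T$ of at most exponential growth. It is nonconstant, because $\ell_T\in I$, $\ell_T<S_T$, and $S_T$ has full support in $I$. So $\ell_t$ is a nonconstant analytic function of $\widetilde W_t$, and $d[\ell]_t/dt>0$ a.e. The occupation formula gives
$$\int\mathbf 1_{\{X^\beta=\ell\}}\,d[\ell]=\int\mathbf 1_{\{X^\beta=\ell\}}\,d[X^\beta-\ell]=0 .$$
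The same argument applies to $r$.

## 7. Proofs of the remaining results

In any proper equilibrium, the balance of accounts shows that $S_t=E[X_t\mid\mathcal F^0_T]$ satisfies
$$dS_t=\Big(\int b_t\,d\mu_t\Big)dt+\Big(\int\sigma^0_t\,d\mu_t\Big)dW^0_t. \tag{19}$$

**Proof of Corollary 2.** Sufficiency is Theorem 1.

Conversely, take a proper equilibrium and put $\psi=b/\sigma^0$. As in [1, Theorem 4.2], inserting $B=\lambda\Sigma^0$ in (1) with $\beta=\pi$ gives $\psi(X_t)=\lambda_t$ a.e. So the continuous process $\psi(X)$ is $\mathbb F^0$-adapted.

Along partitions of $[0,t]$ with vanishing mesh, consider the sums
$$\sum_i\big(\psi(X_{t_{i+1}})-\psi(X_{t_i})\big)(W_{t_{i+1}}-W_{t_i}).$$
They converge in probability to $\int_0^t(\psi'm_u\sigma_u)(X_u)\,du$. Given $\mathcal F_T^0$, they are centered Gaussian with variance tending to zero. Since $m\sigma\neq0$ a.e. along $X$, it follows by continuity that $\psi'(X_t)=0$ for all $t$.

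By (19), $S$ has bounded drift and volatility in $[1/K,K]$. By Girsanov's theorem and a time change, it crosses any given level with positive probability. Since $S$ is the conditional mean of $X$, the continuous process $X$ also reaches any given level with positive probability. Hence $\psi'\equiv0$. ∎

**Proof of Corollary 3.** By (19), the conditional mean in any proper equilibrium is the process $S$ of the statement. Theorem 1 therefore attains every value below $E\,U(S_T)$.

Conversely, take a proper equilibrium, with $B=\lambda'\Sigma^0$. Integrating against $\mu_t$ gives $\lambda'=\lambda$, so $X$ is a $Q$-martingale. Jensen's inequality gives $E\,U(X_T)\le E\,U(S_T)$. Equality would force $X_T=S_T$, and hence $X=S$. This is impossible, because the $dW$-coefficient of $X$ would then be $(m\sigma)(S)\neq0$. ∎

**Proof of Proposition 4.** As above, $X$ is a $Q$-martingale. Its value is finite, so $X_T>0$ and hence $X>0$. Write
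$$dX_t/X_t=u_t\,d\widetilde W_t+\varsigma_t\,dW_t,\qquad\varsigma_t=\gamma'm_t(X_t).$$
Let $\beta=\pi$ before $t_0=T-\varepsilon$, and $\beta_t(x,\hat x)=(\lambda D_t(x)-\gamma)x/(\gamma S_t)$ afterwards. After $t_0$, the resulting equity $X'$ satisfies
$$dX'_t/X'_t=\lambda\,d\widetilde W_t+\varsigma'_t\,dW_t,\qquad\varsigma'_t=\gamma'm_t(X'_t).$$
In the variable $\log X'$, this equation has bounded Lipschitz coefficients. Also $\beta_t(X_t',\cdot)$ is pathwise bounded after $t_0$. So $\beta$ is admissible.

Put $\delta=\log X-\log X'$ and $M=\int_{t_0}^\cdot(u-\lambda)\,dW^0$. Then
$$\delta_t=M_t-\tfrac12[M]_t-\tfrac12\int_{t_0}^t(\varsigma^2-\varsigma'^2)\,ds+\int_{t_0}^t(\varsigma-\varsigma')\,dW,\qquad|\varsigma-\varsigma'|\le C(1\wedge|\delta|).$$
Since $\delta_T\ge\log X_T-X_T'$, the negative part of $M_T-\frac12[M]_T$ is integrable. Moreover,
$$\tfrac14[M]_T\le2\mathcal E(M/2)_T+\big(M_T-\tfrac12[M]_T\big)^- .$$
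So $A:=E[M]_T$ is finite. For small $\varepsilon$, BDG gives $E\sup_t|\delta_t|\le C(\sqrt A+A)$. Optimality of $\pi$ now yields
$$0\le E\delta_T\le-A/2+C\varepsilon(\sqrt A+A),$$
and therefore $A\le C\varepsilon^2$.

Finally, the balance of accounts gives $E[X_t(u_t-\lambda)\mid\mathcal F^0_T]=(\gamma-\lambda)S_t$. By Cauchy–Schwarz,
$$|\gamma-\lambda|\int_{T-\varepsilon}^TES_t\,dt\le C\sqrt{\varepsilon A}\le C\varepsilon^{3/2}.$$
Divide by $\varepsilon$ and let $\varepsilon\to0$ to get $\lambda=\gamma$. ∎
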